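\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\rk}{\operatorname{rk}}

\title[Semismall flops with tame fibers]
{Integral motivic invariance\\ under\\ semismall flops with tame fibers}
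\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\bar X$ be a semismall crepant resolution whose general
fibers over the relevant strata are smooth, have normal crossings,
or more generally are tame. We show that every crepant resolution
$X'\to\bar X$ has the same Chow motive as $X$ with integer
coefficients. The isomorphism is a cycle on the fiber product and
preserves the Poincar\'e pairing. No symplectic form, homogeneous
model or deformation is needed.

We also count these cycles. For stratified Mukai flops there is
exactly one. The result fails, even for smooth fibers, if the fiber
product is allowed one excess dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We work over $\C$. Wang conjectured that $K$ equivalent smooth
projective varieties $X$ and $X'$ are related by a canonical
correspondence which identifies their Chow motives \cite{W}. For
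use in Gromov--Witten theory it should also preserve the
Poincar\'e pairing.

Such a correspondence exists for two small resolutions in the sense
of Goresky and MacPherson \cite{dCM}, for ordinary and Mukai flops
\cite{LLW}, and for birational hyper-K\"ahler manifolds \cite{Ri}.
Fu and Wang \cite[Theorem 1.1]{FW} proved that the fiber product
serves for the stratified Mukai flops of types $A_{n,k}$,
$D_{2k+1}$ and $E_{6,I}$; see also \cite{CF}. In all these cases
the contraction is small, or else it or its local model is deformed
to a small one.

Other results cover more maps with a weaker conclusion. The closest
to ours is that of Liu \cite{Liu}. He showed that every semismall
flop gives isomorphic motives with coefficients in any noetherian
\emph{local} ring. His isomorphism is not canonical and is not
shown to respect the pairing. Rampazzo and Zhang \cite{RZ} treat
simple $K$ equivalences with rational coefficients. Satriano and
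Sundbo \cite{SS} show that all $K$ equivalent varieties have
abstractly isomorphic integral cohomology groups.

Here we keep both the integer coefficients and the pairing. The
list of types in \cite{FW} is replaced by a condition on the
singularities of the fibers, imposed on one side only.

\subsection{Semismall contractions with tame fibers}

Let $\bar X$ be a normal projective variety of dimension $n$ with
$K_{\bar X}$ Cartier. A \emph{crepant resolution} is a projective
birational morphism $\psi:X\to\bar X$ with $X$ smooth and
$K_X=\psi^*K_{\bar X}$. It is \emph{semismall} if
$\dim X\times_{\bar X}X=n$. An irreducible closed subvariety
$T\subset\bar X$ is then \emph{relevant} if $\codim T=2d$, where
$d$ is the dimension of the general fiber over $T$. There are
finitely many relevant subvarieties, and $\bar X$ is one of them.

Let $F\subset X$ be a scheme-theoretic fiber of dimension $d$.
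Write $F^{\rm top}$ for the reduced union of its $d$-dimensional
components. We call $F$ \emph{tame} if:
\begin{itemize}
\item[(i)] the log canonical threshold $\lct(X,I_F)$ takes its
largest possible value $n-d$;
\item[(ii)] at each point of $F^{\rm top}$, either $F^{\rm top}$
has normal crossings, or $F$ is a reduced local complete
intersection and only one irreducible component of $F$ passes
through the point.
\end{itemize}
Normal crossings means analytically isomorphic to
$\{z_1\cdots z_k=0\}\subset\C^{d+1}$ with $k\ge1$. Thus smooth
fibers and normal crossing fibers are tame. By inversion of
adjunction \cite{EM}, so are normal fibers with log canonical
complete intersection singularities.

Let $\psi':X'\to\bar X$ be a second crepant resolution. An
\emph{isometry over $\bar X$} is an integral $n$-cycle $\F$ on
$X\times_{\bar X}X'$ which contains the graph closure of
$X\dashrightarrow X'$ with multiplicity one and satisfies
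\begin{equation}\label{isometry}
\F^t\circ\F=\Delta_X,\qquad \F\circ\F^t=\Delta_{X'}.
\end{equation}
These are equalities of cycles on the fiber products; see
\S\ref{cycles}.

\subsection{Main results}

\begin{theorem}\label{main}
Let $\psi:X\to\bar X$ be a semismall crepant resolution. Assume
that its general fiber over each relevant subvariety of codimension
at least $4$ is tame. Then for every crepant resolution
$X'\to\bar X$ there is an isometry $\F$ over $\bar X$. In
particular $X$ and $X'$ have isomorphic Chow motives with integer
coefficients, by a correspondence which preserves the Poincar\'e
pairing.
\end{theorem}

For a relevant $T\ne\bar X$ of codimension $2d$, let $L_T$ be the
free abelian group on the $d$-dimensional components of a general
fiber. Give it $(-1)^d$ times the intersection form of a
transversal slice. Let $W_T$ be the group generated by the
reflections in the vectors of square $2$, and let $w_T$ be the
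number of elements of $W_T$ which commute with the monodromy along
$T$.

\begin{theorem}\label{main-2}
Assume in addition that the general fibers over the relevant
subvarieties of codimension $2$, if there are any, are tame. Then
there are exactly $\prod_{T\neq \bar X}w_T$ isometries from $X$ to
$X'$ over $\bar X$.

If the general fiber over each relevant $T\ne\bar X$ is smooth,
with square different from $2$ in $L_T$, then $\F$ is unique. It is
then the only integral $n$-cycle on $X\times_{\bar X}X'$ which
contains the graph closure once and preserves the Poincar\'e
pairing.
\end{theorem}

The second part applies to the flops of \cite{FW} and to their
twisted forms (Corollary \ref{mukai}). So the pairing alone singles
out the correspondence of \cite{FW} among all cycles of this shape.

Semismallness cannot be weakened. There is a flop of fivefolds with
smooth fibers and six-dimensional fiber product for which no cycle
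on the fiber product gives an integral isomorphism (Proposition
\ref{abuaf}). The statement one would most like is therefore
Theorem \ref{main} without tameness. We neither prove nor disprove
it; Remark \ref{limits} says where the hypothesis is used.

\subsection{Outline of the contents}

As in \cite{Liu}, the cycle is built one stratum at a time. In \S2
each step is reduced to a transversal slice. In \S3 we show that a
general linear function on the slice has only nondegenerate
critical points on \emph{both} resolutions.

In \S4 we study its Lefschetz thimbles. They span the Morse group
of stratified Morse theory \cite{GM}, which here is a standard
lattice $\Z^M$ containing $L_T$. The orthogonal complement of $L_T$
is the cycle lattice of a graph.

The part of $\F$ already constructed identifies the two orthogonal
complements. In \S5 a theorem of Alexeev and Brunyate \cite{AB}
shows that this identification extends to $\Z^M$, and the extension
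gives the next term of $\F$. Graph lattices inside $\Z^M$ play a
similar role in Greene's work on alternating links \cite{Gr}.
Examples are given in \S6.

\section{Reduction to local models}

\subsection{Relevant subvarieties}

The following comparison is essentially due to Liu
\cite[\S2]{Liu}, who uses arc spaces. It does not need $\bar X$ to
be projective.

\begin{lemma}\label{valuations}
Let $T\subsetneq\bar X$ be irreducible and closed. Consider the
irreducible subvarieties $Z\subset X$ with $\psi(Z)=T$. Their least
codimension $a(T)$, and the number of them having this codimension,
do not depend on the crepant resolution $X$.
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor over $X$ whose center $Z$ has
codimension $c$. Work near the generic point of $Z$, and let
$\tilde X$ be the blow-up of $Z$, with exceptional divisor $D_Z$.
The log discrepancies satisfy
$$
A_X(D)=A_{\tilde X}(D)+(c-1)\operatorname{ord}_D(D_Z)\ge c,
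$$
with equality exactly when $D=D_Z$. Hence $a(T)$ is the least log
discrepancy of a divisor with center $T$ on $\bar X$. The divisors
attaining it correspond bijectively to the $Z$ of codimension
$a(T)$. By crepancy, log discrepancies depend only on $\bar X$.
\end{proof}

The general fiber over $T$ has dimension $\codim T-a(T)$. From now
on $\psi$ is semismall. By the lemma so is $\psi'$, the two maps
have the same relevant subvarieties, and
$\dim X\times_{\bar X}X'=n$.

\subsection{Correspondences}\label{cycles}

Let $\Cor(X,X')$ be the free abelian group on the $n$-dimensional
components of $X\times_{\bar X}X'$. It equals
$CH_n(X\times_{\bar X}X')$. Refined intersection with the diagonal
$\delta$ of $X'$ defines a composition
$$
\Gamma_2\circ\Gamma_1=p_{13*}\,\delta^!(\Gamma_1\times\Gamma_2)
\in\Cor(X,X'')
$$
for $\Gamma_1\in\Cor(X,X')$ and $\Gamma_2\in\Cor(X',X'')$. It is
local over $\bar X$, and it pushes forward to the usual composition
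of Chow correspondences.

Each $n$-dimensional component maps onto a relevant subvariety $T$,
and we say that it \emph{lies over} $T$. Accordingly we write
$\Gamma=\sum_T\Gamma_T$. By locality, $(\Gamma^t\circ\Gamma)_T$ and
$(\Gamma\circ\Gamma^t)_T$ depend only on the $\Gamma_{T'}$ with
$T'\supset T$.

\subsection{Slices}\label{slices}

Fix a relevant $T$ of codimension $2d>0$. Cut $\bar X$ by $n-2d$
general hyperplanes and choose a point $y$ of $T$ in the section.
Let $\bar S$ be an affine neighborhood of $y$ in the section. We
take it so small that it meets $T$ only in $y$, misses the relevant
subvarieties not containing $T$, and has trivial canonical bundle.

By Bertini's theorem and adjunction, $S=\psi^{-1}(\bar S)$ and
$S'=\psi'^{-1}(\bar S)$ are semismall crepant resolutions of
$\bar S$, of dimension $2d$. Let $F$ and $F'$ be their fibers over
$y$, and put
$$
L=L_T=H_{2d}(F,\Z),\qquad L'=H_{2d}(F',\Z).
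$$
The cycles in $\Cor(S,S')$ lying over $y$ are spanned by the
products $E\times E'$ of $d$-dimensional components of $F$ and
$F'$. They form the group $L\otimes L'$.

Over a dense open subset $T^\circ\ni y$ of $T$, the groups $L$ and
$L'$ are stalks of local systems. The group
$\pi=\pi_1(T^\circ,y)$ acts on them by permuting components. It
preserves the intersection forms. It also commutes with the map
$L\to L'$ induced by any $\Gamma\in\Cor(X,X')$, since that map
comes from a morphism $R\psi_*\Z\to R\psi'_*\Z$; cf.\ \cite{dCM}.
Lemma \ref{valuations}, applied to $y\in\bar S$ and to
$T\subset\bar X$, gives
\begin{equation}\label{ranks}
\rk L=\rk L',\qquad \rk L^\pi=\rk L'^{\,\pi}.
\end{equation}

The restriction $\Cor(X,X')\to\Cor(S,S')$ is a refined Gysin map.
It commutes with transposition and with composition
\cite[Chapter 6]{Ful}. A component lying over $T$ has reduced
general fiber, so it restricts to the sum of the $E\times E'$ in
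one $\pi$-orbit. Thus restriction identifies the cycles lying over
$T$ with $(L\otimes L')^\pi$.

\section{Nodal sections of local models}

Until the end of \S\ref{monodromy} we assume that $F$ is tame.
Embed $\bar S$ in an affine space with $y=0$, and let $g$ be a
general linear form. We also write $g$ for its pull-backs to $S$
and $S'$.

We use two facts about the minimal exponent $\tilde\alpha_x(g)$ of
a function on a smooth variety at a zero $x$. If $g$ is a general
linear combination of generators of an ideal $\mathfrak a$, then
$\tilde\alpha_x(g)\ge\lct(\mathfrak a)$ at every zero
\cite[Proposition 3.1]{CKM}. Also, $\tilde\alpha_x$ is lower
semicontinuous in families of functions vanishing at $x$
\cite[Theorem E]{MP}.

\begin{proposition}\label{nodes}
The critical points of $g:S\to\C$ on $F$, and those of
$g:S'\to\C$ on $F'$, are nondegenerate.
\end{proposition}

\begin{proof}
Analytically near a point of $F$ we have
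$X\cong S\times\C^{n-2d}$, and $I_F$ is generated by
$\mathfrak m_y\O_S$ and the last $n-2d$ coordinates. Thresholds add
for ideals in disjoint sets of variables, so (i) gives
$\lct(\mathfrak m_y\O_S)=d$. Log discrepancies over $S$ and $S'$
agree, so $\lct(\mathfrak m_y\O_{S'})=d$ too. Hence
$\tilde\alpha_x(g)\ge d$ at all points of $F$ and $F'$.

Suppose that $x$ is a degenerate critical point. Choose coordinates
at $x$ with $\partial/\partial z_1$ in the kernel of the Hessian.
For general $s$, the function
$$
g+s(z_1^3+z_2^2+\cdots+z_{2d}^2)
$$
has an $A_2$ singularity at $x$. Its minimal exponent is the sum of
the weights, $\frac13+\frac{2d-1}2<d$. Semicontinuity gives
$\tilde\alpha_x(g)<d$, a contradiction.
\end{proof}

We call these critical points the \emph{nodes}. There are finitely
many, say $M$ on $F$ and $M'$ on $F'$.

\section{The lattice of thimbles}

\subsection{Setup}

For $0<\eta\ll\epsilon\ll1$ put
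$$
\Omega=\{z\in\bar S:\ |z|<\epsilon,\ |g(z)|<\eta\},\qquad
N=\psi^{-1}(\bar\Omega).
$$
Then $g$ maps $N$ properly to the closed disc of radius $\eta$. It
is a submersion away from the nodes, also on the boundary part
$|z|=\epsilon$. Write $N_t$ for its fibers. The space $N$ retracts
by deformation onto $N_0$, and $N_0$ onto $F$. So $H_{2d}(N)=L$.

For a proper open arc $I$ of the circle $|t|=\eta$, set
$$
\Phi_I=H_{2d}(N,\,N\cap g^{-1}(I);\,\Z).
$$
By Picard--Lefschetz theory this group is free, with one generator
$e_x$ for each node $x$. It is the thimble over a radius ending at
a point $t\in I$. In coordinates where $g=\sum z_j^2$, it agrees
near $x$ with $\sqrt t\cdot\R^{2d}$.

An inclusion of arcs induces an isomorphism. Fix two disjoint arcs
$I$, $J$ inside a third one, and identify the three groups with a
single group $\Phi$. Define $(\ ,\ )$ on $\Phi$ as $(-1)^d$ times
the intersection pairing $\Phi_I\times\Phi_J\to\Z$. We define $N'$
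and $\Phi'$ from $S'$ in the same way, using the same $\Omega$ and
the same arcs.

\begin{proposition}\label{thimbles}
The following hold, and also with $S$ and $S'$ exchanged.
\begin{itemize}
\item[(a)] The $e_x$ form an orthonormal basis of $\Phi$.
\item[(b)] The natural map $L\to\Phi$ is an isometric embedding
with torsion-free cokernel.
\item[(c)] No $e_x$ lies in $L$.
\item[(d)] Each $\Gamma\in\Cor(S,S')$ induces
$\Gamma_*:\Phi\to\Phi'$, compatibly with composition and with its
action $L\to L'$. The adjoint of $\Gamma_*$ is $(\Gamma^t)_*$, and
$(E\times E')_*a=(-1)^d(a,E)E'$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Thimbles over different radii can meet only at a common node.
There they meet as $\R^{2d}$ and $e^{i\theta}\R^{2d}$ with
$0<|\theta|<\pi$. The intersection number is $(-1)^d$.

(b) There is an exact sequence
$$
H_{2d}(N_t)\to L\to\Phi\xrightarrow{\partial}H_{2d-1}(N_t).
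$$
For general $t$, the interior of $N_t$ is a complex manifold of
dimension $2d-1$ with a proper semismall map to an open ball. For
any field $k$, the direct image of $k[2d-1]$ is therefore perverse.
Artin vanishing on Stein manifolds \cite[Theorem 10.3.8]{KS} gives
$H^j(N_t,k)=0$ for $j\ge2d$. As $k$ is arbitrary,
$H_{2d}(N_t,\Z)=0$ and $H_{2d-1}(N_t,\Z)$ is torsion-free. The
forms agree by definition.

(c) By crepancy $S$ has a nowhere vanishing holomorphic volume form
$\omega$. The form $\omega/dg$ is closed on $N_t$. In Morse
coordinates, its integral over the vanishing sphere $\partial e_x$
is $c\,t^{d-1}(1+O(t))$ with $c\neq0$. So $\partial e_x\ne0$.

(d) The group $\Phi_I$ is the direct limit of the Borel--Moore
groups $H^{BM}_{2d}(\psi^{-1}C)$. Here $C$ runs over the closed
semialgebraic subsets of $\Omega$ whose closure meets
$\partial\Omega$ only in $\{|z|<\epsilon,\ g(z)\in I\}$.
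Convolution $a\mapsto p'_*(p^*a\cap\Gamma)$, with $p,p'$ the two
projections, maps $H^{BM}_{2d}(\psi^{-1}C)$ to
$H^{BM}_{2d}(\psi'^{-1}C)$ and respects composition
\cite[\S2.7]{CG}. It commutes with enlarging $C$, hence with the
change of arc and with $L\to\Phi$. Supports belonging to $I$ and to
$J$ have compact intersection. The last two assertions thus follow
from the projection formula.
\end{proof}

Put $\Lambda=L^\perp\subset\Phi$ and
$\Lambda'=L'^\perp\subset\Phi'$. By (a) and (b),
$\Lambda^\perp=L$, and the form identifies
$\Hom(\Phi/\Lambda,\Z)$ with $L$. By (d), the map $B\mapsto B_*$ is
therefore a bijection
\begin{equation}\label{degenerate}
L\otimes L'\ \xrightarrow{\ \sim\ }\
\{\beta\in\Hom(\Phi,\Phi'):\ \beta(\Lambda)=0,\
\beta(\Phi)\subset L'\}.
\end{equation}
The same holds for $L\otimes L$ and $L'\otimes L'$. By (c), no
coordinate function vanishes identically on $\Lambda$ or on
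$\Lambda'$.

\subsection{The graph of a tame fiber}

Graphs may have loops and multiple edges.

\begin{lemma}\label{graph}
There is a connected oriented graph $G$ without bridges such that:
\begin{itemize}
\item its edges are the nodes on $F$;
\item its vertices are the components of $F^{\rm top}$ and one
further vertex $\infty$;
\item $L\to\Phi=\Z^M$ is the coboundary map on the functions
vanishing at $\infty$.
\end{itemize}
In particular $\Lambda=H_1(G,\Z)$.
\end{lemma}

\begin{proof}
The thimble $e_x$ meets $\{g=0\}\supset F$ only at $x$. So
$(e_x,E)$ is, up to the sign $(-1)^d$, a local intersection number
at $x$. It is zero if $x\notin E$.

Suppose that $F^{\rm top}$ has normal crossings at $x$. The tangent
space $P$ of a branch is maximal isotropic for $\sum z_j^2$. Hence
it is transverse to $\R^{2d}$, and the branch contributes $\pm1$.
This sign is constant on each of the two families of maximal
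isotropic subspaces. The reflection $z_1\mapsto-z_1$ exchanges the
families and reverses the orientation of $\R^{2d}$, so the two
families give opposite signs. The tangent spaces of two branches
meet in codimension one, so they lie in different families. Thus
there are at most two branches at $x$, and two branches contribute
opposite signs.

Otherwise $x$ is a singular point of the open set
$F^\circ\subset F$ on which $F$ is a reduced local complete
intersection of dimension $d$, and $x$ lies on a single component
$E$. The linear forms generate the conormal bundle of $F^\circ$ in
$S$, which has rank $d$. The singular locus of $F^\circ$ has
dimension less than $d$, so the section given by the general form
$g$ has no zero there. Hence $E$ is cut out near $x$ by $g$ and
$d-1$ further functions $a_2,\dots,a_d$. The intersection number is
the local degree of $(g,a_2,\dots,a_d):e_x\to\C^d$. It is zero,
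because $g$ maps $e_x$ into a ray.

So the function $E\mapsto(e_x,E)$ is zero, or has one nonzero value
$\pm1$, or has two nonzero values $1$ and $-1$. Accordingly let $x$
be a loop at $\infty$, an edge between a component and $\infty$, or
an edge between two components. The graph is connected because
$L\to\Phi$ is injective. It has no bridge because no coordinate
vanishes on $H_1(G,\Z)=\Lambda$.
\end{proof}

\section{Extension of correspondences}

\subsection{Rigidity of cycle lattices}

For an edge $x$ of a finite graph $G$, let $\ell_x\in H^1(G,\Z)$ be
its coordinate function on $H_1(G,\Z)$. We use the following
theorem of Alexeev and Brunyate \cite[Theorem 5.6]{AB}; see also
\cite[Theorem A]{MV}.

\medskip
\emph{If $G$ has no bridge, there is a positive definite quadratic
form $q$ on $H^1(G,\R)$ with $q(\ell)\ge1$ for all nonzero
$\ell\in H^1(G,\Z)$, and with equality exactly when
$\ell=\pm\ell_x$ for some edge $x$.}

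\begin{lemma}\label{rigid}
Let $G$ be a connected graph with $M$ edges and no bridge, and let
$\Lambda=H_1(G,\Z)\subset\Z^M$. Let $A:\Lambda\to\Z^M$ be an
isometric embedding whose image lies in no coordinate hyperplane.
Then $A$ extends to a signed permutation of $\Z^M$.
\end{lemma}

\begin{proof}
Let $\ell'_1,\dots,\ell'_M\in H^1(G,\Z)$ be the coordinates of $A$.
They are nonzero, and
\begin{equation}\label{squares}
\sum_x\ell_x\otimes\ell_x=\sum_{j=1}^M\ell'_j\otimes\ell'_j.
\end{equation}
Applying $q$ gives $M=\sum_jq(\ell'_j)$. So each $q(\ell'_j)$
equals $1$, and each $\ell'_j$ is one of the $\pm\ell_x$.

We claim that the distinct tensors among the $\ell_x\otimes\ell_x$
are linearly independent. If $\ell_x=\pm\ell_{x'}$ with $x\ne x'$,
then $x'$ is not a loop. Contracting it changes neither $H_1$ nor
the remaining coordinates. So we may assume that the $\pm\ell_x$
are all distinct. Then every nonempty cut has at least three edges.
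By Menger's theorem, the ends of a non-loop edge $x$ are joined by
two edge-disjoint paths avoiding $x$. These give two cycles whose
only common edge is $x$. If $x$ is a loop, take the cycle $x$
twice. Only $\ell_x\otimes\ell_x$ is nonzero on this pair of
cycles, which proves the claim.

Hence each tensor occurs equally often on the two sides of
\eqref{squares}. So $(\ell'_j)$ is a signed permutation of
$(\ell_x)$.
\end{proof}

\subsection{Correspondences on a slice}

Let $\Gamma\in\Cor(S,S')$ satisfy \eqref{isometry} away from $y$,
that is,
\begin{equation}\label{away}
\Gamma^t\circ\Gamma-\Delta_S\in L\otimes L,\qquad
\Gamma\circ\Gamma^t-\Delta_{S'}\in L'\otimes L'.
\end{equation}
Let $\mathcal I$ be the set of $B\in L\otimes L'$ for which
$\Gamma+B$ satisfies \eqref{isometry}. For $B\in\mathcal I$, let
$u_B:L\to L'$ be the isometry induced by $\Gamma+B$. Write
$W=W_T$, and call the vectors of square $2$ in $L$ \emph{roots}.

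\begin{proposition}\label{local}
The set $\mathcal I$ is not empty. The map $B\mapsto u_B$ is
injective, and its image is a single coset $uW$.
\end{proposition}

\begin{proof}
Put $A=\Gamma_*:\Phi\to\Phi'$. Since $A^tL'\subset L$ and
$AL\subset L'$, we have $A\Lambda\subset\Lambda'$ and
$A^t\Lambda'\subset\Lambda$. By \eqref{away} and
\eqref{degenerate}, $A^tA$ is the identity on $\Lambda$, and $AA^t$
is the identity on $\Lambda'$. So $A$ restricts to an isometry
$\Lambda\cong\Lambda'$. With \eqref{ranks} this gives $M=M'$. By
Lemmas \ref{graph} and \ref{rigid}, $A|_\Lambda$ extends to an
isometry $U:\Phi\to\Phi'$.

For any such $U$, the map $U-A$ kills $\Lambda$. Its adjoint
$U^{-1}-A^t$ kills $\Lambda'$, so the image of $U-A$ lies in
$\Lambda'^\perp=L'$. By \eqref{degenerate}, $U=(\Gamma+B)_*$ for a
unique $B\in L\otimes L'$. The cycle
$(\Gamma+B)^t\circ(\Gamma+B)-\Delta_S$ lies in $L\otimes L$ and
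acts on $\Phi$ as $U^tU-1=0$. By \eqref{degenerate} it vanishes.
The other equation follows in the same way, so $B\in\mathcal I$.

Conversely, each $B\in\mathcal I$ gives an isometry $(\Gamma+B)_*$
extending $A|_\Lambda$. It is determined by $u_B$, because
$L\oplus\Lambda$ has finite index in $\Phi$.

Two extensions differ by a signed permutation fixing $\Lambda$
pointwise. Orient the edges of $G$ so that $\ell_x=\pm\ell_{x'}$
only occurs with the plus sign. As no $\ell_x$ is zero, these
signed permutations are the permutations of the edges which
preserve the map $x\mapsto\ell_x$. They are generated by the
reflections in the vectors $e_x-e_{x'}$ with $\ell_x=\ell_{x'}$.
These vectors are exactly the roots of $L=\Lambda^\perp$.
\end{proof}

\subsection{Monodromy}\label{monodromy}

\begin{proposition}\label{invariant}
If $\Gamma$ is the restriction of an element of $\Cor(X,X')$, then
$\mathcal I$ has exactly $w_T$ elements in $(L\otimes L')^\pi$. In
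particular it has at least one.
\end{proposition}

\begin{proof}
The equations defining $\mathcal I$ involve the two cycles in
\eqref{away}, the maps between $L$ and $L'$ induced by $\Gamma$ and
$\Gamma^t$, and the intersection forms. All of these are
$\pi$-invariant by \S\ref{slices}. So $\pi$ acts on $\mathcal I$,
and $u_{\sigma B}=\sigma u_B\sigma^{-1}$. It suffices to find one
equivariant element $u$ of the coset in Proposition \ref{local}.
Indeed $uw$ is then equivariant exactly when $w$ commutes with
$\pi$.

We first find a $\pi$-invariant Weyl chamber. A root is the
coboundary of an integer function $\varphi$ on the vertices of $G$
with $\varphi(\infty)=0$. Its square is at least the total size of
the cuts defined by the sets $\{\varphi\ge k\}$, $k\in\Z$. Each
nontrivial cut has at least two edges. So $\varphi$ takes just two
consecutive values, and the root is a sum of components up to sign.
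The invariant functional $\sum n_EE\mapsto\sum n_E$ thus vanishes
on no root. Let $\rho\in L_\R^\pi$ be the dual vector. It has
trivial stabilizer in $W$, and its closed chamber $\mathcal C$ is
$\pi$-invariant.

Take $u$ in the coset and put $V=u^{-1}(L'^{\,\pi}_\R)$. Finitely
many closed chambers cover $V$. After replacing $u$ by some $uw$,
we may therefore assume that $V\cap\mathcal C$ spans $V$. For
$\sigma\in\pi$ write $\sigma u\sigma^{-1}=uw_\sigma$ with
$w_\sigma\in W$. Then
$$
w_\sigma\sigma v=u^{-1}\sigma uv=v\qquad\text{for all }v\in V.
$$
If $v\in V\cap\mathcal C$, then $v$ and $\sigma v$ are
$W$-conjugate points of $\mathcal C$, so they are equal. Hence
$V\subset L_\R^\pi$, and \eqref{ranks} gives $V=L_\R^\pi$. Taking
$v=\rho$ we get $w_\sigma\rho=\rho$, so $w_\sigma=1$. Thus $u$ is
equivariant.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{main-2}}

\begin{proof}[Proof of Theorem \ref{main}]
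We choose the terms $\F_T$ in order of increasing codimension, so
that the parts of \eqref{isometry} lying over $T$ hold. By
\S\ref{cycles}, later choices do not affect these parts. Let
$\F_{\bar X}$ be the graph closure.

If $T$ has codimension $2$, then $S$ and $S'$ are both the minimal
resolution of the surface $\bar S$. The graph closure restricts to
the diagonal, and we take $\F_T=0$.

Otherwise let $\Gamma$ be the sum of the terms already chosen. Its
restriction to the slice satisfies \eqref{away}, since every other
relevant subvariety meeting $\bar S$ strictly contains $T$.
Proposition \ref{invariant} gives an element of
$\mathcal I\cap(L\otimes L')^\pi$. We take for $\F_T$ the
corresponding cycle lying over $T$.

After finitely many steps \eqref{isometry} holds. Pushing forward
to $X\times X$ and $X'\times X'$ shows that $\F$ is an isomorphism
of integral Chow motives with inverse $\F^t$. Finally
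$(\F a.\F b)_{X'}=(a.\F^t\F b)_X=(a.b)_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Now Proposition \ref{invariant} applies to every $T\ne\bar X$. It
gives exactly $w_T$ choices for $\F_T$, whatever the earlier
choices were. This proves the count.

A smooth fiber is irreducible, because it is connected. So in the
second case each $L_T$ has rank one and contains no root, and
$w_T=1$. The decomposition theorem for semismall maps \cite{dCM}
then gives $\Cor(X,X)_\Q=\prod_T\Q$. This ring acts factor by
factor on $H^*(X,\Q)=\bigoplus_TIH^{*-\codim T}(T,\Q)$. So it is
commutative and acts faithfully.

Let $\G\in\Cor(X,X')$ contain the graph closure once and preserve
the pairing. By faithfulness $\G^t\circ\G=\Delta_X$. Then
$a=\F^t\circ\G$ satisfies $a\circ a^t=a^t\circ a=\Delta_X$, and so
$\G\circ\G^t=\F\circ a\circ a^t\circ\F^t=\Delta_{X'}$. Thus $\G$ is
an isometry over $\bar X$, and $\G=\F$.
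\end{proof}

\begin{remark}\label{limits}
Condition (i) is used only in Proposition \ref{nodes}, and
condition (ii) only in Lemma \ref{graph}. Without the first, $\Phi$
need not be a standard lattice. Without the second, $\Lambda$ need
not be a cycle lattice, and Lemma \ref{rigid} is false for general
sublattices: the vectors $(1,8)$ and $(4,7)$ in $\Z^2$ have the
same length. We do not know whether two crepant resolutions can
differ in this way.
\end{remark}

\section{Examples and sharpness}

\subsection{Stratified Mukai flops}

\begin{corollary}\label{mukai}
Let $\psi$ be the contraction of a stratified Mukai flop of type
$A_{m,k}$, $D_{2k+1}$ or $E_{6,I}$, or a twisted $A_{m,k}$
contraction, in the sense of \cite{FW}. Then the second part of
Theorem \ref{main-2} applies. For the untwisted flops the unique
isometry is the fiber product.
\end{corollary}

\begin{proof}
By the inductive definition in \cite{FW}, each nontrivial reduced
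fiber $E$ is a rational homogeneous space with Euler number at
least $3$. It lies over a stratum of codimension $2\dim E$. If $I$
is its ideal, then $I/I^2$ is an extension of a trivial bundle by
the tangent bundle $T_E$.

The bundle $T_E$ is globally generated, and
$H^1(E,\operatorname{Sym}^jT_E)=0$ for $j\ge0$, by
Grauert--Riemenschneider vanishing on $T^*E$. Hence $I/I^2$ is
globally generated and $H^1(I^j/I^{j+1})=0$ for all $j$. By the
theorem on formal functions, the sections of $I/I^2$ come from
local functions on $\bar X$. So $E$ is the scheme-theoretic fiber.
Its square in $L_T$ is $\int_Ec_{\rm top}(T_E)\ge3$. The last
assertion follows from uniqueness and \cite[Theorem 1.1]{FW}.
\end{proof}

\subsection{Flops which are not symplectic}

\begin{example}
Let $d\ge2$, and let $A(v)$ be a square matrix of size $d+1$ whose
entries are general linear forms on $\C^{2d+1}$. Let
$\bar X\subset\PP^{2d+1}$ be the cone $\det A=0$. Choosing a line
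in the kernel of $A$, or of its transpose, gives two crepant
resolutions. Away from the vertex, the locus of corank $k\ge2$ has
codimension $k^2-1>2(k-1)$. So the vertex is the only proper
relevant subvariety. Its fiber is $\PP^d$, with normal bundle
$\ker(\O^{2d+1}\to\O(1)^{d+1})$ and square $\binom{2d}{d}$. A
Lagrangian $\PP^d$ would have square $d+1$. There is exactly one
isometry.
\end{example}

\begin{example}
The projective cone over the Segre variety $(\PP^1)^3$ has three
crepant resolutions with fiber $\PP^1\times\PP^1$ and normal bundle
$\O(-1,-1)^2$. The square of the fiber is $2$. So any two of them
are related by exactly two isometries, and the exception in Theorem
\ref{main-2} is needed.
\end{example}

\subsection{One excess dimension}

The flop below is due to Abuaf; see \cite{Se}. With rational
coefficients, a cycle on its fiber product does give an isomorphism
of motives \cite[Theorem C]{RZ}.

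\begin{proposition}\label{abuaf}
There are crepant resolutions $X\to\bar X\leftarrow X'$ of a
projective fivefold, with all fibers smooth and
$\dim X\times_{\bar X}X'=6$, such that no integral $5$-cycle on
$X\times_{\bar X}X'$ induces an isomorphism
$H^*(X,\Z)\to H^*(X',\Z)$.
\end{proposition}

\begin{proof}
Let $D$ be the flag variety of $Sp_4$. It has two $\PP^1$-bundle
structures, $p:D\to Z=\PP^3$ and $p':D\to Z'$, where $Z'$ is the
quadric threefold. Each of the hyperplane classes $h$, $h'$ has
degree one on the fibers of the other projection, and
$$
-K_D=2(h+h'),\qquad h^2+(h'-h)^2=0.
$$
Let $\mathcal L=\O_D(h+h')$, and let $\bar X$ be the projective
cone over $(D,\mathcal L)$. Let $X$ be the projective completion of
the rank two bundle $\mathcal N=(p_*\mathcal L)^\vee$ over $Z$, and
define $X'$ likewise. These are crepant resolutions of $\bar X$
whose only nontrivial fibers are the zero sections $Z$ and $Z'$.
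They have a common blow-up $Y$ with exceptional divisor $D$. The
fiber product is $Y\cup(Z\times Z')$.

We have $c_1(\mathcal N)=K_Z=-4h$. So
$\mathcal Q=p^*\mathcal N/\mathcal L^{-1}$ has first Chern class
$h'-3h$, and
$$
c_2(\mathcal N)=-(h+h')(h'-3h)=5h^2.
$$

A $5$-cycle on the fiber product has the form $\G=a[Y]+B$, with $B$
a divisor on $Z\times Z'$. Suppose that $\G_*$ is an isomorphism.
Looking at $H^0$ gives $a=\pm1$. The pull-back of $[Z]$ to $Y$ is
$c_1(\mathcal Q)\cap[D]$, so $[Y]_*[Z]=-3[Z']$. Since $[Z]$
restricts to $c_2(\mathcal N)$ on $Z$, we have
$B_*[Z]\in5\Z\,[Z']$. Thus
$$
\G_*[Z]=c\,[Z'],\qquad c\equiv\pm3\pmod 5.
$$
But $[Z]$ is primitive, as it meets a fiber of $X\to Z$ once. So
$c=\pm1$, a contradiction.
\end{proof}

\end{document}
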